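# Mapping class groups of manifolds like projective planes: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed simply connected smooth manifold of dimension $n=8$ or $16$ with $H_*(M;\mathbb Z)\cong\mathbb Z^3$. We give a short proof that its mapping class group is $\pi^s_{n+1}/\eta\pi^s_n$. For $n=8$ this is a theorem of Su and Wang. For $n=16$ the group is $(\mathbb Z/2)^2$, not $(\mathbb Z/2)^3$ as stated in their 2021 preprint.

## 1. Introduction

Throughout, $m\in\{4,8\}$, $n=2m$, and $M$ is a closed simply connected smooth $n$-manifold with $H_*(M;\mathbb Z)\cong\mathbb Z^3$. The standard examples are $\mathbb HP^2$ and $\mathbb OP^2$. Write $\mathfrak M(M)=\pi_0\mathrm{Diff}(M)$. Every diffeomorphism preserves orientation, since the signature is $\pm1$.

A homotopy sphere $\Sigma\in\Theta_{n+1}\cong\pi_0\mathrm{Diff}(D^n,\partial)$ determines a diffeomorphism $f_\Sigma$ of $M$ supported in a disc. Such diffeomorphisms are called *local*.

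**Theorem.** Sending the class of a framed homotopy sphere $\Sigma$ to $f_\Sigma$ defines an isomorphism
$$\Phi\colon \pi^s_{n+1}/\eta\pi^s_n\longrightarrow\mathfrak M(M).$$
Explicitly:

**(a)** If $n=8$, then $\mathfrak M(M)\cong\mathbb Z/2$, generated by $f_\Sigma$ for any $\Sigma$ with nonzero $\alpha$-invariant. If $\hat A(M)$ is even, the $\alpha$-invariant of the mapping torus is an isomorphism $\mathfrak M(M)\to\mathbb Z/2$.

**(b)** If $n=16$, then $\mathfrak M(M)\cong(\mathbb Z/2)^2$, with a basis given by the local diffeomorphisms corresponding to $\bar\mu$ and $\nu\kappa$.

### Previous work

These manifolds were classified by Eells and Kuiper [EK] and Kramer and Stolz [KS]. They are not almost parallelizable, so Kreck's computation of mapping class groups [Kr] does not apply.

The only earlier computation I know is that of Su and Wang [SW], which I cite in its November 2021 version. Their Theorem 1.1 is (a). Their Theorem 1.2 correctly identifies the subgroup of local diffeomorphisms for $n=16$, but asserts that it has index two in $\mathfrak M(M)\cong(\mathbb Z/2)^3$. **That assertion is false**, and (b) is the corrected statement. The error is located at the end of Section 3. I claim no priority over any later revision of [SW].

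### What is new

Besides the correction and the uniform formula, the contribution is a simpler proof, in three steps.

1. Two explicit rotations show that every mapping class is local. They replace the gauge group and Samelson product calculations of [SW].
2. The relations come from multiplying the diffeomorphism $M\#\Sigma^n\cong M$ by $\eta$ and applying classical surgery. This replaces the auxiliary $(n+1)$-manifold of [SW], the computation of its inertia group by modified surgery, and the comparison with Brown's Kervaire invariant.
3. Injectivity follows from Wu's formula for $n=8$, and from the exact sequence of a two-cell spectrum for $n=16$. This replaces the calculations in spin bordism in dimensions $8,9,16,17$, and those in $\Omega_{17}^{\mathrm{string}}$ by the Adams spectral sequence.

Like [SW], we quote the Kramer–Stolz theorem, whose own proof uses modified surgery. No result of [SW] is used, but two ideas are borrowed from it. One is the reduction to a disc bundle, which goes back to Wall [W]. The other is to remove a Kervaire obstruction using the product of a projective plane with a torus. The use of $w_2$ in Section 5 is modelled on arguments about boundary Dehn twists, as in [KK].

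## 2. Quoted results

**The manifolds** [EK; KS, §1]. We have $M=N\cup D^n$, where $N$ is the disc bundle of a rank $m$ bundle $\xi$ over $S^m$ with Euler number $\pm1$. Thus $M\simeq S^m\cup_h e^n$, with $h$ of Hopf invariant $\pm1$. Since $w_m(\xi)\ne0$, the stable class of $\xi$, which is also that of $TM|_{S^m}$, is an *odd* multiple of a generator of $\pi_mBSO=\mathbb Z$. Theorem A of [KS] says that
$$M\#\Sigma\cong M\qquad\text{for every }\Sigma\in\Theta_n.\tag{1}$$

**Homotopy spheres** [KM]. We have $\Theta_n\cong\mathbb Z/2$. Every element of $\pi_n^s$ or $\pi^s_{n+1}$ is represented by a framed homotopy sphere, and this gives $\Theta_{n+1}/bP_{n+2}\cong\pi^s_{n+1}/\operatorname{im}J$.

**Isotopy.** Homotopic embeddings of $S^m$ in a $2$-connected $2m$-manifold are isotopic, as $m\geq 4$ [Ha]. The space of pseudo-isotopies of a closed simply connected manifold of dimension at least $5$ is connected [C].

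By the gluing construction of $\Sigma\in\Theta_{n+1}$, there is a diffeomorphism $(M\times I)\#\Sigma\to M\times I$ that is the identity on one end and $f_\Sigma$ on the other. So the mapping torus of $f_\Sigma$ is $(M\times S^1)\#\Sigma$, and Cerf's theorem gives
$$f_\Sigma\text{ is isotopic to the identity}\iff (M\times I)\#\Sigma\cong M\times I\ \text{ rel boundary}.\tag{2}$$

**Surgery** [B]. Consider a simply connected degree one normal map of dimension $4k+2\ge6$ that is a homotopy equivalence on the boundary. It is normally bordant rel boundary to a homotopy equivalence if and only if its Kervaire obstruction in $\mathbb Z/2$ vanishes. The obstruction is additive under gluing. Taking the product with a closed simply connected $4j$-manifold multiplies it by the Euler characteristic of that manifold [RS; B, Ch. III].

**Orthogonal groups.** We have $|\pi_4SO(4)|=4$ and $|\pi_8SO(8)|=8$ [Ke]. By Bott periodicity $\pi_5BSO=0$, and for $k\ge1$ composition with $\eta$ gives surjections
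$$\pi_{8k}BSO=\mathbb Z\longrightarrow\pi_{8k+1}BSO=\mathbb Z/2\longrightarrow\pi_{8k+2}BSO=\mathbb Z/2.$$

**Toda's tables** [T, Chs. VI, VII, XIV].

* **(T1)** Multiplication by $\eta$ embeds $\pi_8^s$ in $\pi_9^s$, with cokernel $\mathbb Z/2$ generated by $\mu$. Also $\pi_{10}^s=\mathbb Z/2\{\eta\mu\}\oplus\mathbb Z/3$.
* **(T2)** $\pi_{16}^s=(\mathbb Z/2)^2\{\eta^*,\eta\rho\}$ and $\pi_{17}^s=(\mathbb Z/2)^4\{\eta\eta^*,\eta^2\rho,\nu\kappa,\bar\mu\}$.
* **(T3)** $\pi_{16}S^8\cong(\mathbb Z/2)^4$ and $\pi_{17}S^8=(\pi_{16}S^8)\circ\eta\oplus\mathbb Z/2\{\mu_8\}$, where $\mu_8$ stabilizes to $\mu$.

**The $\alpha$-invariant** [A; Hi]. The ring homomorphism $\alpha\colon\Omega_*^{\mathrm{spin}}\to KO_*$ equals $\hat A$ in dimension $8$. On framed manifolds it is the unit map $\pi_*^s\to KO_*$, and it is nonzero on $\pi_9^s$. It vanishes on the finite group $\pi_8^s$, so (T1) shows that it induces an isomorphism
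$$\alpha\colon\pi_9^s/\eta\pi_8^s\xrightarrow{\ \cong\ }KO_9=\mathbb Z/2.\tag{3}$$
In particular, $\alpha(\mu)\neq0$.

## 3. Every mapping class is local

**Proposition 1.** Every diffeomorphism of $M$ is isotopic to a local one.

*Proof.* Let $A\colon S^{m-1}\to SO(m)$ be a based clutching function for $\xi$. Then $N$ is the union of two copies of $D^m\times D^m$, glued by $(x,v)_-\sim(x,A(x)v)_+$ for $x\in S^{m-1}$.

A map $a\colon(D^m,\partial)\to(SO(m),1)$ defines a diffeomorphism $g_a$ of $N$. It is the identity on the minus half and $(x,v)\mapsto(x,a(x)v)$ on the plus half. This gives a homomorphism
$$g\colon\pi_mSO(m)\to\pi_0\mathrm{Diff}(N),$$
where no condition is imposed on the boundary.

*The map $g$ is onto.* A diffeomorphism of $N$ preserves the stable tangent bundle, which has infinite order, so it acts trivially on $\pi_mN$. It preserves orientation because the Euler number is nonzero. By Haefliger's theorem we may assume that it fixes the zero section. By uniqueness of tubular neighbourhoods, and Cerf's theorem on the remaining collar, it is isotopic to an orthogonal bundle automorphism. That automorphism can be deformed to be the identity on the minus half.

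*Rotations give elements of $\ker g$.* For based loops $r_t,q_t$ in $SO(m)$, put
$$b(x,t)=A(r_tx)\,q_t\,A(x)^{-1},\qquad (x,t)\in S^{m-1}\times I.$$
This equals $1$ for $t=0,1$, so it defines a class $[b]\in\pi_mSO(m)$. Extend $b(-,t)$ to a homotopy $a_t\colon D^m\to SO(m)$ with $a_0=1$. Then $[a_1]=\pm[b]$. The maps
$$(x,v)_-\mapsto(r_tx,q_tv)_-,\qquad (x,v)_+\mapsto(r_tx,a_t(x)v)_+$$
respect the gluing and form an isotopy from the identity to $g_{a_1}$. Hence $[b]\in\ker g$.

Let $R_t$ be a full rotation of a plane orthogonal to the base point of $S^{m-1}$. We use it in two ways.

*Rotating the base.* Take $r=R$ and $q=1$. As a loop of based self-maps of $S^{m-1}$, $R$ represents $J(R)=\eta\in\pi_mS^{m-1}$. So $[b]=A\circ\eta$. This class is nonzero, because the Euler number is $\pm1$ and so the class projects to $\eta\in\pi_mS^{m-1}$. For $m=8$ it is even nonzero in $\pi_8SO$, because $A$ is stably an odd multiple of a generator.

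*Rotating the fibre* (needed only for $m=8$). Take $r=1$ and $q=R$, and call the resulting class $c$. It is zero in $\pi_8SO$, because after stabilizing we can move $R$ to new coordinates, where it commutes with $A$.

However, $c\ne0$. Otherwise the isotopy above would close up to a loop of automorphisms of $\xi$ that restricts to $R$ on one fibre. Clutching by this loop would give a rank $8$ bundle over $S^2\times S^8$ with $w_2\ne0$ and $w_8\ne0$. Wu's formula would then give $Sq^2w_8=w_2w_8\ne0$. This is impossible, since $w_8$ is pulled back from $S^8$.

Thus $\ker g$ has at least $2$ elements if $m=4$, and at least $4$ if $m=8$. In both cases $|\pi_0\mathrm{Diff}(N)|\le2$.

Now consider restriction to the boundary,
$$\partial\colon\pi_0\mathrm{Diff}(N)\to\pi_0\mathrm{Diff}^+(S^{n-1})=\Theta_n=\mathbb Z/2.$$
For any $\psi\in\mathrm{Diff}^+(S^{n-1})$, (1) gives a diffeomorphism $N\cup_\psi D^n\cong N\cup D^n$. By the disc theorem we may take it to be the identity on $D^n$. Its restriction to $N$ then has boundary value $\psi^{\pm1}$. So $\partial$ is onto, and therefore bijective.

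Finally, any diffeomorphism $f$ of $M$ can be isotoped to fix $D^n$ pointwise. Then $f|_N$ lies in $\ker\partial=0$. By isotopy extension, $f$ is isotopic to a diffeomorphism that is the identity on $N$. ∎

**Remark (the error in [SW]).** Lemma 2.1 of [SW] asserts that $\pi_0\mathrm{Aut}(\xi)\to\pi_0\mathrm{Diff}(N)$ is injective. For $m=8$, the class $A\circ\eta$ is stably nontrivial, so it is nonzero in $\pi_0\mathrm{Aut}(\xi)=\pi_8SO(8)/\langle c\rangle$. Yet rotating the base kills it in $\pi_0\mathrm{Diff}(N)$.

The proof in [SW] infers from homology that the track $S^8\times I\to N\times I$ of an isotopy is homotopic rel ends to the inclusion. This overlooks an obstruction in $\pi_9S^8=\mathbb Z/2$, which the rotation realizes. This is the source of the extra $\mathbb Z/2$ in their Theorem 1.2.

## 4. The relations

An *$M$-structure* on an oriented manifold $P$ is a map $p\colon P\to M$ together with an oriented stable isomorphism $TP\cong p^*TM$. Equivalently, it is a lift of the stable tangent bundle of $P$ in the homotopy fibration
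$$F\longrightarrow M\xrightarrow{\ TM\ }BSO.$$
We have $\pi_jM=\pi_jS^m$ for $j\le m+2$, and $\xi$ is an odd multiple of a generator. So $\pi_jM\to\pi_jBSO$ is injective for $j=m$ and surjective for $j=m+1$. If $m=8$, it is bijective for $j=9,10$. Hence $F$ is connected, and
$$\pi_1F=\pi_1SO,\qquad \pi_mF=0,\qquad \pi_9F=0\ \text{ if }m=8.\tag{4}$$

Let $\Omega_k$ be the bordism group of closed $k$-manifolds with $M$-structure. Then $\Omega_*$ is a $\pi_*^s$-module, and the identity structure on $M$ defines a class $[M]\in\Omega_n$.

A framing is an $M$-structure with $p$ constant. An $M$-structure on the standard sphere is a map to $F$. So there are homomorphisms
$$i\colon\pi_k^s\to\Omega_k,\qquad s\colon\pi_kF\to\Omega_k.$$
The map $i$ is $\pi_*^s$-linear. Also $s(y\circ\eta)=\eta\,s(y)$, because $s$ factors through the framed bordism of $F$.

We use the following observation twice.

**(D)** If two $M$-structures on a closed connected $k$-manifold are homotopic outside a disc, then their bordism classes differ by an element of $s(\pi_kF)$.

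Indeed, after a homotopy they agree outside the disc. One is then the connected sum of the other with a structure on $S^k$.

**Lemma 2.** Let a framed homotopy sphere $\Sigma$ represent $x\in\pi_{n+1}^s$. If $i(x)\in s(\pi_{n+1}F)$, then $f_\Sigma$ is isotopic to the identity.

*Proof.* The hypothesis says that $\Sigma$ is bordant to the standard sphere with some $M$-structure. Take connected sums with $M\times I$, carrying the identity structure. This gives two degree one normal maps
$$(M\times I)\#\Sigma\to M\times I,\qquad (M\times I)\#S^{n+1}\to M\times I,$$
and a normal bordism rel boundary $Z\to M\times I\times I$ between them. Both maps are the identity on the boundary. Both are therefore homotopy equivalences, since each source deformation retracts onto $M\times0$.

We can arrange that the Kervaire obstruction of $Z$ vanishes. The normal map $I^2\#T^2\to I^2$ given by the Lie framing of the torus has obstruction $1$. Since $\chi(M)=3$, its product with $M$ also has obstruction $1$. If necessary, glue this product to $Z$ along the side $M\times\{1\}\times I$. This changes the two ends of $Z$ only by collars.

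Surgery now turns $Z$ into an $h$-cobordism rel boundary. So $(M\times I)\#\Sigma\cong M\times I$ rel boundary, and (2) applies. ∎

**Proposition 3.** The homomorphism $\Phi$ is well defined and surjective.

*Proof.* Lemma 2 with $x=0$ shows that $f_\Sigma$ is trivial for $\Sigma\in bP_{n+2}$. So $[\Sigma]\mapsto f_\Sigma$ defines a homomorphism $\pi_{n+1}^s\to\mathfrak M(M)$. It is onto by Proposition 1.

Let $x\in\pi_n^s$, and represent it by a framed homotopy sphere $\Sigma_0$. The class $[M]+i(x)$ is represented by a structure on $M\#\Sigma_0$, and hence, by (1), by a structure on $M$. Since $F$ is connected and $\pi_mF=0$, this structure is homotopic to the identity structure over $N\simeq S^m$. By (D), $i(x)=s(y)$ for some $y\in\pi_nF$. Therefore
$$i(\eta x)=s(y\circ\eta),$$
and Lemma 2 shows that $\eta x$ maps to the identity. ∎

## 5. Injectivity in dimension 8

Suppose that $f_\Sigma$ is isotopic to the identity. We show that $\Sigma$ bounds a spin manifold. All coefficients in this section are $\mathbb Z/2$.

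Form the boundary connected sum $V=(M\times D^2)\,\natural\,(\Sigma\times I)$. Its boundary consists of $\Sigma$ and $\partial_0V=(M\times S^1)\#\Sigma$. By hypothesis $\partial_0V\cong M\times S^1$. Cap off $\partial_0V$ with a second copy of $M\times D^2$, to obtain a $10$-manifold $W$ with boundary $\Sigma$. Relative to this second copy, excision and duality give
$$H^j(W,M\times D^2)\cong H^j(V,\partial_0V)\cong H_{10-j}(V,\Sigma)\cong\widetilde H_{10-j}(M).$$
This vanishes unless $j=2$ or $6$. So $H^1(W)=H^5(W)=0$, and $H^j(W)\to H^j(M)$ is bijective for $j=4,8$. Also $H^j(W,\partial W)=H^j(W)$ for $1\le j\le8$.

It follows that $H^8(W,\partial W)$ is generated by the square of a class $u$ of degree $4$, and
$$Sq^2(u^2)=(Sq^1u)^2=0.$$
Thus the Wu classes $v_1$ and $v_2$ vanish, and $W$ is spin. Hence $\alpha(\Sigma)=0$, and $\Phi$ is injective by (3).

Together with Proposition 3 and (3), this proves the first sentence of (a). If $\hat A(M)$ is even, then for either spin structure on the mapping torus,
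$$\alpha\big((M\times S^1)\#\Sigma\big)=\alpha(M)\alpha(S^1)+\alpha(\Sigma)=\alpha(\Sigma).$$
This proves the second sentence. ∎

## 6. Injectivity in dimension 16

**Lemma 4.** If $m=8$, then $\pi_{17}F=(\pi_{16}F)\circ\eta$.

*Proof.* By homotopy excision, $\pi_{17}(M,S^8)=\mathbb Z/2$. Its generator has boundary $h\circ\eta$, which is nonzero because its Hopf invariant is $\eta$. So $\pi_{17}S^8\to\pi_{17}M$ is onto.

Let $y\in\pi_{17}F$. By (T3), its image in $\pi_{17}M$ is represented by $b\circ\eta+k\mu_8$, with $b\in\pi_{16}S^8$ and $k\in\{0,1\}$. The class $b$ has finite order and $\pi_{16}BSO=\mathbb Z$, so $b$ lifts to some $\tilde b\in\pi_{16}F$.

Then $y-\tilde b\circ\eta$ is a lift of $k\mu_8$, so $k\mu_8$ maps to zero in $\pi_{17}BSO=KO_{17}$. But $\mu_8$ maps to $[\xi]\cdot\alpha(\mu)$. This is nonzero by (3), since $[\xi]\in KO_8$ is an odd multiple of the Bott class. Hence $k=0$.

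So $y-\tilde b\circ\eta$ comes from $\pi_{17}SO=(\pi_{16}SO)\circ\eta$, which proves the lemma. ∎

Now let $\Sigma$ represent $x\in\pi_{17}^s$, and suppose that $f_\Sigma$ is isotopic to the identity.

**Step 1: $i(x)\in\eta\,\Omega_{16}$.** The two stable framings of the circle give product structures $\ell_0$ and $\ell_1$ on $M\times S^1$, with classes $0$ and $\eta[M]$. The connected sum of $\ell_0$ with the framed sphere $\Sigma$ represents $i(x)$. By (2), there is a diffeomorphism $(M\times S^1)\#\Sigma\cong M\times S^1$ that is the identity near a fibre $M$. So $i(x)$ is represented by a structure $\ell$ on $M\times S^1$ that agrees with $\ell_0$ and $\ell_1$ on this fibre.

The manifold $M\times S^1$ is obtained from a neighbourhood of the fibre by attaching three handles, of indices $1$, $9$ and $17$. Since $\pi_1F=\pi_1SO$, the structure $\ell$ is homotopic over the $1$-handle, rel the fibre, to one of $\ell_0,\ell_1$. Since $\pi_9F=0$ by (4), the homotopy extends over the $9$-handle. By (D), either $i(x)$ or $i(x)-\eta[M]$ lies in $s(\pi_{17}F)$. By Lemma 4, this subgroup is contained in $\eta\,\Omega_{16}$.

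**Step 2: $x\in\eta\pi_{16}^s$.** By the Pontryagin–Thom theorem, $\Omega_*$ is the homotopy of the Thom spectrum of the stable normal bundle of $M$. This spectrum has cells in dimensions $0$, $8$ and $16$, and $i$ is induced by the bottom cell. The class $[M]$ has degree one on the top cell, so the spectrum splits as
$$C\vee S^{16},\qquad C=S^0\cup_\lambda e^8,\quad\text{for some }\lambda\in\pi_7^s.$$
Projecting to $C$, Step 1 gives $i(x)=\eta z$ with $z\in\pi_{16}C$. Consider the exact sequence
$$\pi^s_{k-7}\xrightarrow{\ \lambda\ }\pi_k^s\xrightarrow{\ i\ }\pi_kC\longrightarrow\pi^s_{k-8}.$$
The image of $z$ in $\pi_8^s$ is annihilated by $\eta$, so it is zero by (T1). Thus $z=i(z')$ for some $z'\in\pi_{16}^s$, and
$$x-\eta z'\in\lambda\,\pi_{10}^s.$$
By (T1), and because $\pi_{17}^s$ has no $3$-torsion, $\lambda\,\pi_{10}^s$ is generated by $\eta\lambda\mu$. Hence $x\in\eta\pi_{16}^s$.

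So $\Phi$ is injective, and it is an isomorphism by Proposition 3. By (T2), its source has basis $\bar\mu,\nu\kappa$. This proves (b) and completes the proof of the Theorem. ∎
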